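# The duality bound for finite-state channels with feedback is exact, and how large its Q-graphs must be

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huleihel, Sabag, Aharoni and Permuter bound the feedback capacity of a strongly connected finite-state channel by the value of a Markov decision process built from a test distribution on a Q-graph. We prove that the infimum of these bounds equals the feedback capacity of every finite-state channel, with an explicit error term. The state may be hidden and input-driven. For a channel that is not strongly connected, capacity refers to the worst initial state. For strongly connected unifilar channels with $k\ge2$ states, graphs with $N$ nodes come within $O(N^{-1/(k-1)})$ of capacity, and this exponent is optimal for every $k$. In particular, an optimal finite Q-graph need not exist, which answers a question of Sabag, Permuter and Pfister.

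## 1. Setting and previous results

Alphabets are finite and logarithms are natural. A finite-state channel (FSC) is a kernel $W(y,s'|x,s)$. We write $k=|\mathcal S|$ for the number of states. The channel is *unifilar* if $s'=\sigma(s,x,y)$ for some function $\sigma$.

Draw an edge $s\to s'$ when $W(y,s'|x,s)>0$ for some $x,y$. A *closed class* is a strongly connected component with no outgoing edge. The channel is *strongly connected* if $\mathcal S$ is a single class.

Let $C(s)$ be the operational feedback capacity when the initial state is $s$ and both terminals know it. Let $C$ be the feedback capacity when one code must work for every initial state. Clearly $C\le\min_sC(s)$.

A *strategy* $f$ is a sequence of maps $x_t=f_t(y^{t-1})$. Let $P^n_{s,f}$ be the law of $Y^n$ under $f$ from state $s$.

A *Q-graph* is a finite set $Q$ with a map $\phi:Q\times\mathcal Y\to Q$ whose graph is strongly connected. A *test distribution* $T(y|q)$ and an initial node $q_0=q$ define
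$$T_q^n(y^n)=\prod_{t=1}^nT(y_t|q_{t-1}),\qquad q_t=\phi(q_{t-1},y_t).$$
Put $V_n(s,q)=\max_fD(P^n_{s,f}\|T^n_q)$ and
$$U(Q,T)=\liminf_n\frac1n\min_{s,q}V_n(s,q),\qquad \overline U(Q,T)=\limsup_n\frac1n\max_{s,q}V_n(s,q).$$
The quantity $U$ is the duality bound, in the form derived in [1, Appendix A].

**Upper bounds.** The main result of [1] is that $U(Q,T)$ bounds the feedback capacity of a strongly connected FSC and is the value of a Markov decision process (MDP). The MDP is finite for unifilar and finite-memory state channels. For unifilar channels, Sabag, Permuter and Pfister [2] had proved the single-letter bound $C\le\sup I(X,S;Y|Q)$.

Tightness of these bounds has been established for particular families of channels. Whether an optimal finite Q-graph always exists is raised in [2, Remark 1], and again in the 2026 survey [3, after Theorem 4.5].

**Capacity formulas.** Permuter, Weissman and Goldsmith [4] bound capacity between the limits $\underline C$ and $\overline C$ of the normalized maximal directed information, taken with the worst and the best initial state respectively. Shrader and Permuter [5] show that the max–min limit is the worst-case capacity.

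The equality $\underline C=\overline C$ is known for:

- indecomposable channels without intersymbol interference [4];
- strongly connected unifilar channels [6];
- a class of indecomposable channels whose state is a function of recent inputs and outputs [7].

The case of an encoder that observes the state is treated in [8]. For general strongly connected FSCs, [1] quotes the capacity formula from Kim [9]. Kim's theorem concerns channels whose output is a function of finitely many recent inputs and samples of a stationary ergodic noise. We do not assume the formula; it follows from Theorem 1.

**Computability.** Feedback capacity is not computable when the channel entries are given as computable reals [10], a model in which one cannot test whether an entry is zero. The preprint [11] concerns exact threshold decisions and leaves approximation open.

## 2. New results

For a closed class $E$, define
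$$R_n(E)=\min_{T\in\mathcal P(\mathcal Y^n)}\ \max_{s\in E,\,f}D(P^n_{s,f}\|T),\qquad R_n=\min_ER_n(E).$$
By the minimax formula for capacity [12], $R_n(E)$ is the capacity of the memoryless channel $(s,f)\mapsto P^n_{s,f}$ with $s\in E$.

Let $\Pi$ be the state transition matrix under a uniformly random input. Let $p$ be the least positive entry of $\frac1k\sum_{\ell=0}^{k-1}\Pi^\ell$. Set
$$a_n=1+\ln(n|\mathcal Y|),\qquad b_n=k\ln|\mathcal Y|+\ln\big(k^2(n+1)\big),\qquad \varepsilon_n=\sqrt{\frac{2ka_nb_n}{pn}} .$$
Thus $\varepsilon_n=O(n^{-1/2}\log n)$.

**Theorem 1 (exactness).** For every FSC and every $n\ge1$, there is a test distribution $T_n$ on the Markov graph $Q_n=\mathcal Y^{n-1}$ such that
$$\frac{R_n}n-\varepsilon_n\ \le\ C\ \le\ U(Q_n,T_n)\ \le\ \frac{R_n}n .$$
Moreover,
$$C=\min_sC(s)=\inf_{Q,T}U(Q,T).$$
If the channel is strongly connected, then also $\overline U(Q_n,T_n)\le R_n/n$, and for every $s$,
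$$C=C(s)=\lim_n\frac1n\max_{P(x^n\|y^{n-1})}I(X^n\to Y^n|S_0=s).$$

**Corollary.** There is an algorithm that, given any FSC with rational entries and a rational $\epsilon>0$, computes $C$ to within $\epsilon$.

Indeed, the closed classes and $p$ can be computed exactly, and each $R_n(E)$ is the capacity of an explicit memoryless channel.

Markov graphs grow exponentially with their order. For unifilar channels, polynomial size suffices. Let $\Delta$ be the maximum over $s,s'$ of the least expected time needed to drive the state from $s$ to $s'$. It is finite for a strongly connected channel.

**Theorem 2 (small graphs).** Consider a strongly connected unifilar FSC, and let $B=\ln(2k)+\Delta\ln|\mathcal Y|$. For every integer $m\ge1$ there is a pair $(Q,T)$ with
$$|Q|\le m^{k-1},\qquad \overline U(Q,T)\le C+\frac{2B}m .$$

For $k\ge2$, graphs with at most $N$ nodes therefore achieve a gap of at most $4BN^{-1/(k-1)}$.

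**Theorem 3 (the exponent is optimal).** For every $k\ge2$ and every $\gamma>1/(k-1)$, there are a strongly connected unifilar FSC with $k$ states and a constant $c>0$ such that
$$U(Q,T)\ge C+c\,|Q|^{-\gamma}\qquad\text{for all }(Q,T).$$
In particular, no finite Q-graph gives a tight bound for this channel.

The alphabets in Theorem 3 depend on $k$ and $\gamma$. Section 6 shows that Theorems 2 and 3 also hold for the single-letter bound of [2].

## 3. Proof of Theorem 1

### 3.1 Upper bounds

Let
$$\Gamma_n(s)=\min_{T\in\mathcal P(\mathcal Y^n)}\max_fD(P^n_{s,f}\|T).$$
This is the maximum of $I(F;Y^n)$ over random strategies $F$, starting from $s$. It is also the maximal directed information from $s$, because causally conditioned input laws are exactly the mixtures of strategies, and $I(F;Y^n)=I(X^n\to Y^n)$.

A feedback code assigns a strategy to each message. Fano's inequality therefore gives
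$$C(s)\le\liminf_n\frac{\Gamma_n(s)}n,\qquad C\le\liminf_n\frac{\min_s\Gamma_n(s)}n\le U(Q,T).\tag{1}$$

Fix a closed class $E$, and let $T^*$ attain $R_n(E)$. For a word $w$ of length $j<n$, let $T^*(\cdot|w)$ be the $T^*$-law of $Y_{j+1}$ given $Y^j=w$. Take it to be uniform when it is undefined. On the graph $Q_n$, which records the last $n-1$ outputs, define
$$T_n(y|q)=\frac1n\sum_{j=0}^{n-1}T^*(y\mid\text{last $j$ symbols of }q).$$
We claim that
$$V_N(s,q)\le \frac Nn R_n(E)+O(1)\qquad(s\in E,\ q\in Q_n,\ N\to\infty).\tag{2}$$

Fix $f$ and write $P=P^N_{s,f}$. By the chain rule, the divergence to be bounded is
$$\sum_{t=1}^N\mathbb E\,D\big(P(\cdot|Y^{t-1})\,\|\,T_n(\cdot|q_{t-1})\big).$$
The terms are uniformly bounded, since $T_n(y|q)\ge T^*(y|\emptyset)/n>0$ for every output $y$ that can occur in $E$.

Put $d(i,t)=\mathbb E\,D(P(\cdot|Y^{t-1})\|T^*(\cdot|Y_i^{t-1}))\ge0$. For $n\le t\le N-n+1$, convexity bounds the $t$-th term by $\frac1n\sum_{i=t-n+1}^td(i,t)$. For $1\le i\le N-n+1$,
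$$\sum_{t=i}^{i+n-1}d(i,t)=\mathbb E\,D\big(P_{Y_i^{i+n-1}|Y^{i-1}}\,\|\,T^*\big)\le R_n(E),$$
because the conditional law is a mixture of laws $P^n_{s',f'}$ with $s'\in E$. Summing over $i$ proves (2).

Choosing $E$ with $R_n(E)=R_n$ gives $U(Q_n,T_n)\le R_n/n$. By (1), it also gives $\min_sC(s)\le R_n/n$.

### 3.2 A favorable starting point

The difficulty in achievability is that $R_n(E)$ lets the sender choose the initial state, whereas the real encoder can neither choose nor see it.

We use a scheme that guesses the state and abandons the guess as soon as the accumulated information falls behind the target rate. A wrong guess then costs only $O(\log n)$. The next lemma finds a point inside an optimal block from which a correct guess gains much more.

Fix a closed class $E$ and a rate $r\ge0$. In the *reference experiment*, $\Theta=(S_0,F)$ has a law attaining $I(\Theta;Y^n)=R_n(E)$, and the channel is run from $S_0$ with strategy $F$. Let $P_\Theta$ be the output law given $\Theta$, and let $\bar P$ be the unconditional output law. Define
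$$Z_t=\ln\frac{P_\Theta(Y^t)}{\bar P(Y^t)}-rt,\qquad \zeta_t=(Z_n-Z_t)\,\mathbf 1\{Z_j\ge Z_t\text{ for all }t\le j\le n\}.$$

**Lemma 4.** If $G=R_n(E)-nr>0$, then there are $t<n$ and $w\in\mathcal Y^t$ with $\bar P(w)>0$ and
$$\mathbb E[\zeta_t\mid Y^t=w]\ge\frac{G^2}{2na_n}.$$

*Proof.* The argument counts future minima, in the spirit of Pliss's lemma [13].

Let $J=\max_{j\le n}\ln(1/\bar P(Y_j|Y^{j-1}))$. Every increment of $Z$ is at most $J$. Since $\Pr(J>x)\le n|\mathcal Y|e^{-x}$, we have $\mathbb EJ\le a_n$.

Let $t_0<\dots<t_m=n$ be the times at which the indicator in $\zeta_t$ equals 1. Then
$$Z_{t_0}=\min_jZ_j\le Z_0=0,\qquad Z_{t_{i+1}}=\min_{j>t_i}Z_j\le Z_{t_i}+J.$$
So the numbers $\zeta_{t_i}$ decrease from $\zeta_{t_0}\ge Z_n$ to $0$, in steps of size at most $J$. Hence
$$\zeta_{t_0}^2=\sum_{i<m}\big(\zeta_{t_i}^2-\zeta_{t_{i+1}}^2\big)\le2J\sum_{t<n}\zeta_t .$$
By Cauchy–Schwarz,
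$$G=\mathbb EZ_n\le\Big(2a_n\sum_{t<n}\mathbb E\zeta_t\Big)^{1/2}.$$
Choose the best $t$, and then the best $w$. ∎

### 3.3 The code

Let $0<r<R_n/n-\varepsilon_n$; if there is no such $r$, the lower bound is trivial. Note that $r\le\ln|\mathcal Y|$. For each closed class $E$, Lemma 4 gives $t=t_E$ and $w=w_E$ with
$$\mathbb E[\zeta_t\mid Y^t=w]>\frac{n\varepsilon_n^2}{2a_n}=\frac{kb_n}p.\tag{3}$$

**Attempts.** A random *seed* has two independent parts:

- a uniform $\ell\in\{0,\dots,k-1\}$ and $\ell$ independent uniform inputs;
- a uniform closed class $E$, and a pair $\Theta=(s,f)$ drawn from its conditional law given $Y^t=w$ in the reference experiment for $E$.

For a word $v$ of length at most $n-t$, put $L(v)=P_\Theta(v|w)/\bar P(v|w)$, with $L(v)=0$ if the denominator vanishes. For each fixed $v$,
$$\mathbb E[L(v)\mid E]\le1.\tag{4}$$

An *attempt* first sends the $\ell$ random inputs. Then, for $j=1,\dots,n-t$, it sends $f_{t+j}(wv^{j-1})$ and observes $v_j$. It aborts immediately after the first $j$ with $\ln L(v^j)<rj$.

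The *kept word* $v^m$ is $v^{j-1}$ after an abort, and $v^{n-t}$ otherwise. The *score* is
$$\xi=\ln L(v^m)-rm .$$
It is nonnegative and takes finitely many values. The attempt lasts between $1$ and $m+k$ channel uses.

We claim that, from every actual channel state,
$$\mathbb E\xi>b_n.\tag{5}$$
Fix a closed class $E$ reachable from that state. The seed selects it with probability at least $1/k$. Given this selection, the state after the random inputs is independent of $\Theta$, and equals each $s'\in E$ with probability at least $p$.

The joint law of $\Theta$ and this state therefore dominates $p$ times the reference law of $(\Theta,S_t)$ given $Y^t=w$. Given that pair, the subsequent outputs have the same law in both experiments. In the reference experiment the score is at least $\zeta_t$. Since scores are always nonnegative, (3) gives (5).

**Codewords and metric.** A codeword $\omega$ is an i.i.d. sequence of seeds. The encoder performs its attempts consecutively until time $N$.

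Any pair $(\omega,y^N)$ determines a parsing of $y^N$ into $\nu$ completed attempts and a remainder. With $J_0=k^2(n+1)$, define
$$\Lambda(\omega,y^N)=\prod_{i=1}^\nu\frac{L_i(\text{$i$-th kept word})}{J_0}.$$

**An incorrect codeword.** Fix $y^N$. Call $(E,\ell,m)$ the *type* of an attempt. There are at most $J_0$ types. The type determines the duration, so a sequence of types determines the kept words as subwords of $y^N$.

By (4) and the independence of the seeds, each sequence of $\nu$ types contributes at most $J_0^{-\nu}$ to $\mathbb E_\omega\Lambda$. Summing over type sequences and over $0\le\nu\le N$ gives
$$\mathbb E_\omega\Lambda(\omega,y^N)\le N+1.\tag{6}$$

**The transmitted codeword.** The completed attempts occupy at least $N-n-k$ channel uses, and $rk+\ln J_0\le b_n$. Hence
$$\ln\Lambda\ge r(N-n-k)+\sum_{i=1}^\nu(\xi_i-b_n).$$
The summands are bounded. By (5), their conditional means given the earlier attempts are bounded below by a positive constant. By the strong law for bounded martingale differences, their partial sums tend to $+\infty$ almost surely.

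Since $\nu\ge\lfloor N/(n+k)\rfloor$, we get $\Pr(\Lambda\ge e^{rN})\to1$ from every initial state.

**Decoding.** Let $r'<r$ and draw $\lceil e^{r'N}\rceil$ independent codewords. Decode to the unique codeword with $\Lambda\ge e^{rN}$.

Incorrect codewords are independent of $Y^N$. By (6) and Markov's inequality, the probability that any of them passes is at most $(N+1)e^{-(r-r')N}$. So the error probability, summed over the $k$ initial states and averaged over codebooks, tends to zero. Some deterministic codebook does at least as well. This proves $C\ge R_n/n-\varepsilon_n$.

Together with §3.1, letting $n\to\infty$ gives
$$C=\min_sC(s)=\inf_{Q,T} U(Q,T)=\lim_n R_n/n.$$
In the strongly connected case, (2) holds for all $s$, and $\Gamma_n(s)\le R_n$. The remaining claims follow from (1). ∎

## 4. Proof of Theorem 2

For a unifilar channel, the chain rule shows that $V_n(s,q)$ is the optimal $n$-step reward of a finite MDP [1]. Its state is $(s,q)$, its action is $x$, and its reward is $D(W(\cdot|x,s)\|T(\cdot|q))$.

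Suppose vectors $u_q\in\mathbb R^{\mathcal S}$ satisfy, for all $s,q,x$,
$$u_q(s)+D\big(W(\cdot|x,s)\|T(\cdot|q)\big)\le\rho+\sum_yW(y|x,s)\,u_{\phi(q,y)}(\sigma(s,x,y)).\tag{7}$$
Summing along a trajectory gives $\overline U(Q,T)\le\rho$.

We first construct an infinite, convex family of vectors $e^{u}$ satisfying such an inequality, and then round it to a grid. The family is a self-generating set in the sense of Abreu, Pearce and Stacchetti [14].

**Step 1: all initial states are nearly equivalent.** With $B_0=B-\ln2$, we claim that
$$\Gamma_j(s)\ge R_j-B_0\qquad\text{for all }j,s.\tag{8}$$
Averaging the $k$ optimal test laws gives $R_j\le\Gamma_j(s')+\ln k$ for some $s'$. Appending uniform symbols to a test law gives $\Gamma_j(s')\le\Gamma_{j-i}(s')+i\ln|\mathcal Y|$.

Now fix $T\in\mathcal P(\mathcal Y^j)$. As in [6], steer the state from $s$ to $s'$. Let $\tau$ be the hitting time, truncated at $j$. It is a stopping time of the outputs, because the channel is unifilar.

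After time $\tau$, play a best response to $T(\cdot|Y^\tau)$. By the chain rule, the resulting divergence is at least
$$\mathbb E\,\Gamma_{j-\tau}(s')\ge\Gamma_j(s')-\Delta\ln|\mathcal Y|.$$
This proves (8).

**Step 2: a self-generating set.** Put
$$\eta=B/m,\qquad\chi=2e^\eta-1,\qquad\rho_0=C+2\eta-\ln\chi .$$
Since $\chi<e^{2\eta}$, we have $\rho_0>C$. By Theorem 1, there is a least $n\ge1$ with $R_n\le n\rho_0$.

For a tuple $(g_y)_{y\in\mathcal Y}$ of vectors in $[0,\infty)^{\mathcal S}$, define
$$\Phi\big((g_y)_y\big)(s)=e^{\rho_0}\min_x\prod_{y:\,W(y|x,s)>0}\left(\frac{g_y(\sigma(s,x,y))}{W(y|x,s)}\right)^{W(y|x,s)}.$$
Each coordinate is a minimum of multiples of weighted geometric means, so it is concave and nondecreasing.

Say that a set $\mathcal G$ *generates* a vector $g\ge0$ if $g\le\Phi((T(y)g_y)_y)$ for some $T\in\mathcal P(\mathcal Y)$ and some $g_y\in\mathcal G$. If $\mathcal G$ is convex, the set of tuples $(T(y)g_y)_y$ is convex. By concavity of $\Phi$, the set of generated vectors is then convex too.

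Let $G_j$ be the set of $g\ge0$ for which some $T\in\mathcal P(\mathcal Y^j)$ satisfies
$$g(s)\le\exp\Big(j\rho_0-\max_fD(P^j_{s,f}\|T)\Big)\qquad\text{for all }s.$$
Then $G_0=[0,1]^{\mathcal S}\subseteq G_n$. Moreover, $G_{j-1}$ generates every element of $G_j$, because
$$\max_fD(P^j_{s,f}\|T)=\max_x\sum_yW(y|x,s)\Big[\ln\frac{W(y|x,s)}{T(y)}+\max_{f'}D\big(P^{j-1}_{\sigma(s,x,y),f'}\|T(\cdot|y)\big)\Big].$$

It follows that $\mathcal G=\operatorname{conv}(G_0\cup\dots\cup G_{n-1})$ generates each of its own elements. It contains the all-ones vector $\mathbf1$.

For $j<n$ we have $R_j\ge j\rho_0$. By (8), every coordinate of every $g\in\mathcal G$ is therefore at most $e^{B_0}\le e^B-1$.

**Step 3: rounding.** For $g\in\mathcal G$, round each coordinate up to the grid $\{e^{i\eta}-1:1\le i\le m\}$, and call the result $g^+$. Then
$$g\le g^+\le e^\eta g+(e^\eta-1)\mathbf1\in\chi\mathcal G .$$
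Let $Q$ be the set of coordinatewise maximal elements of $\{g^+:g\in\mathcal G\}$. Two distinct maximal elements cannot agree in their first $k-1$ coordinates, so $|Q|\le m^{k-1}$.

For $q\in Q$, the vector $q/\chi$ is dominated by an element of $\mathcal G$. So it is generated by some $T(\cdot|q)$ and some vectors $g_y\in\mathcal G$. Choose $\phi(q,y)\in Q$ with $\phi(q,y)\ge g_y$. By monotonicity,
$$q\le\chi\,\Phi\big((T(y|q)\,\phi(q,y))_y\big).$$
Taking logarithms gives (7), with $u_q=\ln q$ and $\rho=\rho_0+\ln\chi=C+2B/m$.

Finally, restrict $Q$ to a closed strongly connected component. This preserves (7). ∎

## 5. Proof of Theorem 3

We construct a channel for which any nearly optimal solution of (7) must track an affine recursion in $\mathbb R^{k-1}$. Tracking errors cost a proportional amount in the bound, and the recursion visits more points than a small graph can represent. Throughout this section, $\|\cdot\|$ is the maximum norm.

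### 5.1 The channel

Fix an integer $M\ge7$, and put
$$\mathcal S=\mathbb Z_k,\qquad\Omega=\mathbb Z_2\times\mathbb Z_k,\qquad A=\{-M,\dots,M-1\}^{k-1},$$
$$K=128k^2|A|,\qquad\theta=\frac{M+1}M,\qquad\kappa=\frac1\theta\ge\frac78 .$$
For $a=(a_1,\dots,a_{k-1})\in A$, set $a_0=0$.

Let $p_{a,s}$ be the law of a noise variable $z=(z_1,z_2)\in\Omega$ with independent components:

- $z_1$ is Bernoulli, with parameter below $1/8$ and entropy $\frac14-\frac{a_s}{64M}$. Such a parameter exists because the binary entropy of $1/8$ exceeds $0.37$.
- $\Pr(z_2=j)=\kappa\mathbf1\{j=0\}+(1-\kappa)/k$.

In particular, $p_{a,s}(0)\ge(7/8)^2>3/4$.

There are two kinds of input, with disjoint sets of outputs. In state $s$:

- A **reset** $(b,s')\in\{1,\dots,K\}\times\mathcal S$ produces the output $(b,s)$ and the next state $s'$.
- A **move** $(a,x)\in A\times\Omega$ draws $z\sim p_{a,s}$, and produces the output $(a,x+z)$ and the next state $s+z_2$.

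The channel is unifilar, since the input and output of a move determine $z$. Resets make it strongly connected. Under every move, the state transition matrix is
$$P=\kappa I+\frac{1-\kappa}k\mathbf1\mathbf1^{\mathsf T}.$$

Define
$$r_a(s)=\ln(2k)-H(p_{a,s})\in[0,\ln 2k],\qquad d(u)=64M\big(u(i)-u(0)\big)_{i=1}^{k-1}.$$
Then $d(r_a)=a$ and $d(P^{-1}u)=\theta\,d(u)$.

### 5.2 A potential function

Let $\delta=1/(64k)$ and $\operatorname{lse}(u)=\ln\sum_se^{u(s)}$. Let $\mathcal F$ be the set of convex, nondecreasing functions $\Psi:\mathbb R^k\to\mathbb R$ satisfying
$$\Psi(u+t\mathbf1)=\Psi(u)+t,\qquad\operatorname{lse}\le\Psi\le\operatorname{lse}+\delta.$$
This set is complete under the uniform distance.

For $\Psi\in\mathcal F$, put
$$\hat\Psi(v)=\min\{\Psi(w):Pw\ge v\}.$$
The minimum is attained, because $\Psi(w)\ge\max w$ and $P$ has positive entries. The function $\hat\Psi$ is convex and nondecreasing, and it commutes with adding constants. It also satisfies
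$$\max v\le\hat\Psi(v)\le\max v+\Psi(0).\tag{9}$$

Consider the operator
$$\mathcal L\Psi(u)=\ln\Big(\sum_se^{u(s)}+\frac1K\sum_{a\in A}e^{\hat\Psi(u+r_a)-\Psi(0)}\Big).$$
By (9), the second term is at most $2k|A|/K=\delta$ times the first. Hence $\mathcal L$ maps $\mathcal F$ into itself.

We can write $\mathcal L\Psi(u)=\operatorname{lse}(u)+\ln(1+e^h)$, where $h\le\ln\delta$ is 2-Lipschitz in $\Psi$. So $\mathcal L$ is a contraction with constant $2\delta$. From now on, $\Psi$ is its fixed point, and
$$\lambda=\ln K+\Psi(0).$$

The fixed-point equation says that, for every $u$, the following is a probability law on outputs:
$$\tau_u(b,s)=\frac1Ke^{u(s)-\Psi(u)},\qquad\tau_u(a,\omega)=\frac1{2k}e^{\hat\Psi(u+r_a)-\Psi(u)-\lambda}.$$
Using (9), $\Psi(u)\le\max u+\Psi(0)$ and $\Psi(0)\le\ln k+\delta$, we get
$$\tau_u(\text{reset})\ge e^{-\delta}\ge\frac12,\qquad\sum_\omega\tau_u(a,\omega)\ge\frac{e^{-2\Psi(0)}}K\ge\frac1{2k^2K}.\tag{10}$$

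**Lemma 5.** $C\le\lambda$.

*Proof.* We show by induction that for all $n$ and $u$ there is $T\in\mathcal P(\mathcal Y^n)$ with
$$D(P^n_{s,f}\|T)\le n\lambda+\Psi(u)-u(s)\qquad\text{for all }s,f.$$
The lemma then follows from (1). The case $n=0$ holds because $\Psi(u)\ge\max u$.

For the induction step, give the first symbol the law $\tau_u$. After a reset, continue with the law for $(n-1,0)$. After a move with letter $a$, continue with the law for $(n-1,w)$, where $w$ attains $\hat\Psi(u+r_a)$.

If the first input is a reset, the divergence is at most
$$[\ln K+\Psi(u)-u(s)]+[(n-1)\lambda+\Psi(0)].$$
If it is a move, the divergence is at most
$$[r_a(s)-\hat\Psi(u+r_a)+\Psi(u)+\lambda]+[(n-1)\lambda+\Psi(w)-(Pw)(s)].$$
Both expressions are at most $n\lambda+\Psi(u)-u(s)$. ∎

**Lemma 6.** If $\|d(u)\|\le4M$ and $Pw\ge Pu$, then
$$\Psi(w)-\Psi(u)\ge\frac1{2k}\sum_s\big(w(s)-u(s)\big).$$

*Proof.* The hypothesis gives $\max u-\min u\le1/8$. Let $\beta$ be a subgradient of $\Psi$ at $u$. Its entries sum to 1, because $\Psi$ commutes with adding constants. With $\mathbf e_s$ the $s$-th unit vector,
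$$\frac{\beta(s)}8\ge\Psi(u)-\Psi(u-\mathbf e_s/8)\ge\operatorname{lse}(u)-\operatorname{lse}(u-\mathbf e_s/8)-\delta\ge\frac{e^{-1/4}}{8k}-\delta .$$
Thus $\beta(s)\ge5/(8k)$.

The vector $\alpha=(\beta-\frac{1-\kappa}k\mathbf1)/\kappa$ therefore has entries at least $1/(2k)$, and $P\alpha=\beta$. Since $P$ is symmetric and stochastic,
$$\Psi(w)-\Psi(u)\ge\langle\alpha,Pw-Pu\rangle\ge\frac1{2k}\sum_s(Pw-Pu)(s)=\frac1{2k}\sum_s(w-u)(s).\qquad∎$$

### 5.3 The gap controls a nonnegative loss

Fix $(Q,T)$ with $\rho=U(Q,T)<\infty$.

In this channel, every output can occur from some state. Whenever an output can occur, it can be accompanied by any next state, for a suitable input. So, from any starting pair, the set of nodes $q'$ for which all of $\mathcal S\times\{q'\}$ is reachable is nonempty and closed under $\phi$. It is therefore all of $Q$.

Thus every state of the MDP is reachable from every other. In particular $T$ is strictly positive, since otherwise $U=\infty$.

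We use the following standard fact [15, Chapters 8–9]. In a finite MDP with finite rewards in which every state is reachable from every other, the optimal $n$-step reward divided by $n$ converges to a constant independent of the initial state. Moreover, the average-reward Bellman equation has a solution with that constant.

Hence there are vectors $u_q$ satisfying (7) with $\rho=U(Q,T)$. Define
$$w_{q,y}=u_{\phi(q,y)}+\begin{cases}\big(\rho+\ln T(y|q)\big)\mathbf1,&y\text{ a reset output},\\ \big(\rho+\ln(2k\,T(y|q))\big)\mathbf1,&y\text{ a move output}.\end{cases}$$
Then (7) becomes
$$w_{q,(b,s)}\ge u_q(s)\mathbf1,\tag{11}$$
$$\sum_zp_{a,s}(z)\,w_{q,(a,x+z)}(s+z_2)\ge u_q(s)+r_a(s)\qquad\text{for all }s,x.\tag{12}$$

Define the *loss* by
$$\ell(q,(b,s))=\Psi(w_{q,(b,s)})-\Psi(u_q(s)\mathbf1),$$
$$\ell(q,(a,\omega))=\frac1{2k}\sum_{\omega'\in\Omega}\Psi(w_{q,(a,\omega')})-\hat\Psi(u_q+r_a).$$
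The first is nonnegative by (11). For the second, let $\bar w$ be the average of the vectors $w_{q,(a,\omega')}$. Averaging (12) over $x$ gives $P\bar w\ge u_q+r_a$. By convexity,
$$\ell(q,(a,\omega))\ge\Psi(\bar w)-\hat\Psi(u_q+r_a)\ge0.\tag{13}$$

Write $\tau=\tau_{u_q}$. Substituting the definitions, and using that $\tau(a,\omega)$ does not depend on $\omega$, we obtain
$$\sum_y\tau(y)\ell(q,y)=\rho-\lambda-D\big(\tau\|T(\cdot|q)\big)+\sum_y\tau(y)\Psi(u_{\phi(q,y)})-\Psi(u_q).$$

Consider the Markov chain on $Q$ that draws $y\sim\tau_{u_q}$ and moves to $\phi(q,y)$. Start it in a stationary law. The last two terms above cancel in expectation, so Lemma 5 gives
$$\mathbb E\,\ell\le\rho-\lambda\le U(Q,T)-C.\tag{14}$$

### 5.4 Small loss forces accurate tracking

Write $d_q=d(u_q)$ and $\Lambda_0=2^{10}k^2M$.

**Lemma 7.**

1. If $y$ is a reset output, then $\|d_{\phi(q,y)}\|\le\Lambda_0\,\ell(q,y)$.
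2. If $y=(a,\omega)$ and $\|\theta(d_q+a)\|\le4M$, then $\|d_{\phi(q,y)}-\theta(d_q+a)\|\le\Lambda_0\,\ell(q,y)$.

*Proof.* Note that $d(w_{q,y})=d_{\phi(q,y)}$.

For part 1, let $y=(b,s)$. The vector $w_{q,y}-u_q(s)\mathbf1$ is nonnegative by (11). By Lemma 6, its entries sum to at most $2k\ell(q,y)$. Hence $\|d_{\phi(q,y)}\|\le128kM\,\ell(q,y)$.

For part 2, let $u^*=P^{-1}(u_q+r_a)$, so that $d(u^*)=\theta(d_q+a)$. Put
$$e_x=w_{q,(a,x)}-u^*,\qquad g(s,x)=\sum_zp_{a,s}(z)\,e_{x+z}(s+z_2).$$
By (12), $g\ge0$. Also $\hat\Psi(u_q+r_a)\le\Psi(u^*)$ and $P\bar w\ge Pu^*$. So (13) and Lemma 6 give
$$\ell(q,y)\ge\frac1{2k}\sum_s(\bar w-u^*)(s)=\frac1{4k^2}\sum_{s,x}g(s,x).$$

Let $e^*=\max_{x,s}|e_x(s)|$. At a maximizing pair, $p_{a,s}(0)\ge3/4$ implies
$$g(s,x)=|g(s,x)|\ge\tfrac34e^*-\tfrac14e^*=\tfrac12e^*.$$
Thus $e^*\le8k^2\ell(q,y)$, and $\|d(e_\omega)\|\le128Me^*\le\Lambda_0\,\ell(q,y)$. ∎

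### 5.5 Counting

For a word $(a^1,\dots,a^L)\in A^L$, define
$$c_0=0,\qquad c_j=\theta(c_{j-1}+a^j).$$
Call the word *admissible* if $c_{j-1}+a^j\in[0,M)^{k-1}$ for all $j$. In that case $c_j\in[0,M+1)^{k-1}$.

At each step, each coordinate of $a^j$ has exactly $M$ admissible values. They are consecutive integers in $\{-M,\dots,M-1\}$. So there are $M^{(k-1)L}$ admissible words.

*The endpoints $c_L$ of distinct admissible words are at distance at least $M^{1-L}$.* To see this, let $j$ be the first index at which two such words differ, and fix a coordinate in which they differ there. Let $h_i$ be the difference of their $i$-th letters in that coordinate. Then $0<|h_j|<M$. In that coordinate, the endpoints differ by
$$\theta M^{j-L}\sum_{i=j}^Lh_i(M+1)^{L-i}M^{i-j}.$$
The sum is an integer congruent to $h_j$ modulo $M$. It is therefore nonzero, which proves the claim.

Now take
$$L=\left\lceil\frac{\ln(2|Q|)}{(k-1)\ln M}\right\rceil .$$
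Call an admissible word *missed* if $\|d_q-c_L\|\ge\frac12M^{1-L}$ for every $q\in Q$. Each node is closer than this to at most one endpoint, and there are at least $2|Q|$ admissible words. So at least half of them are missed.

Consider $L+1$ consecutive steps of the chain, consisting of a reset followed by moves that spell an admissible word. Let $q_0,\dots,q_L$ be the nodes reached, and let $\ell_0,\dots,\ell_L$ be the losses. Suppose that
$$\sum_{i=0}^L\ell_i<\epsilon_L:=\frac{M^{1-L}}{2\Lambda_0\theta^L}=\frac1{2^{11}k^2(M+1)^L}.$$
Lemma 7 and induction on $j$ give
$$\|d_{q_j}-c_j\|\le\Lambda_0\theta^j\sum_{i\le j}\ell_i .$$
The hypothesis of Lemma 7(2) holds at each step, because
$$\|\theta(d_{q_{j-1}}+a^j)\|\le\|c_j\|+\theta\|d_{q_{j-1}}-c_{j-1}\|\le M+\tfrac32\le4M .$$
At $j=L$ we get $\|d_{q_L}-c_L\|<\frac12M^{1-L}$, so the word is not missed. Hence a reset followed by a missed word always incurs total loss at least $\epsilon_L$.

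Put $h=2^{k+7}k^4$, so that $2k^2K=hM^{k-1}$. By (10), the probability of a reset followed by a missed word is at least
$$\frac12\cdot\frac12M^{(k-1)L}\cdot\big(hM^{k-1}\big)^{-L}=\frac14h^{-L}.$$
Stationarity and (14) now give
$$(L+1)\big(U(Q,T)-C\big)\ge\tfrac14h^{-L}\epsilon_L.$$
Using $L+1\le2^L$ and $M+1\le2M$, we conclude that
$$U(Q,T)-C\ge\frac{(4hM)^{-L}}{2^{13}k^2}\ge c\,|Q|^{-\gamma_M},\qquad\gamma_M=\frac1{k-1}\Big(1+\frac{\ln(4h)}{\ln M}\Big),$$
where $c>0$ depends only on $k$ and $M$. Since $h$ does not depend on $M$, we can choose $M$ so large that $\gamma_M\le\gamma$. ∎

## 6. The single-letter Q-graph bound

Fix a strongly connected unifilar channel and a Q-graph. Let $Z$ be a closed class of the graph of possible transitions on $\mathcal S\times Q$. Let $\mathcal M$ be the polytope of laws $\pi(s,q,x)$ on $Z\times\mathcal X$ whose $(s,q)$-marginal is preserved by one channel use. Put
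$$I(Q,Z)=\max_{\pi\in\mathcal M}I(X,S;Y|Q).$$

This is the bound of [2, Theorem 2], which is stated there for aperiodic $Z$; we do not impose aperiodicity. The supremum in [2] ranges over inputs with a unique stationary law. It has the same value, because strictly positive inputs give a dense subset of $\mathcal M$.

**Proposition 8.** $\displaystyle\inf_TU(Q,T)\le I(Q,Z)\le\inf_T\overline U(Q,T)$.

*Proof.* This is a standard minimax argument. Let
$$F(\pi,T)=\sum_{s,q,x}\pi(s,q,x)\,D\big(W(\cdot|x,s)\|T(\cdot|q)\big).$$
Then $I(X,S;Y|Q)=\inf_TF(\pi,T)$, and the infimum may be restricted to strictly positive $T$.

Starting the MDP from $\pi$ and using the policy $\pi(x|s,q)$ earns $F(\pi,T)$ per step. So $F(\pi,T)\le\overline U(Q,T)$, which gives the second inequality.

For $T>0$, consider optimal $n$-step strategies started in $Z$. Every limit point of their expected state–action frequencies lies in $\mathcal M$. Hence $U(Q,T)\le\max_\pi F(\pi,T)$.

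On $T>0$, the function $F$ is continuous, linear in $\pi$ and convex in $T$. The set $\mathcal M$ is compact and convex. Sion's minimax theorem [16] therefore gives $\inf_{T>0}\max_\pi F=I(Q,Z)$, which proves the first inequality. ∎

Combining Proposition 8 with Theorems 2 and 3 settles the question in [2, 3]. For every strongly connected unifilar channel,
$$C=\inf_{Q,Z}\ \max_{\pi\in\mathcal M}I(X,S;Y|Q),$$
and $O(\epsilon^{-(k-1)})$ nodes suffice for accuracy $\epsilon$. The exponent $k-1$ cannot be lowered, and the infimum need not be attained, even with two states.
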